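\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\half}{\lfloor (d-1)/2\rfloor}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\Pol}{\mathcal P}

\begin{document}

\title{A Short Proof that Rank-Metric Codes\\ Have No Johnson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wachter-Zeh proved that a rank-metric code can have exponentially many codewords in a ball whose radius only just exceeds the unique decoding radius. Her proof passes through two constant-dimension codes and distinguishes even and odd minimum distance. We prove the same bound, for all the same parameters, by writing down one family of block matrices and reading off their distances. The only algebraic input is that a nonzero polynomial has no more roots than its degree. A second construction, independent of this proof, gives the optimal exponent. For $m\times n$ matrices over $\Fq$ with $n\le m$, minimum rank distance $d$, and a radius $\tau\le n/2$ with $d/2\le\tau<d$, the largest possible list has size $q^{(n-\tau)(2\tau-d+1)}$, up to a factor less than four.
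\end{abstract}

\begin{IEEEkeywords}
Rank-metric codes, list decoding, constant-rank codes, linearized polynomials
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{C}{odes} in the rank metric are sets of matrices over a finite field, where distance is measured by the rank of the difference. They go back to Delsarte \cite{Del}, Gabidulin \cite{Gab} and Roth \cite{Roth}, and are used in network coding \cite{SKK}, cryptography and data storage; see the survey \cite{Survey}.

A \emph{list decoder} has to output every codeword within a prescribed radius $\tau$ of the received word. It can be efficient only if there are few such codewords. In the Hamming metric, the length $n$ and the minimum distance $d$ alone guarantee this for $\tau<n-\sqrt{n(n-d)}$, by the Johnson bound \cite{Joh}.

Wachter-Zeh \cite{WZ} gave three bounds on the list size in the rank metric. Bound~I is a pigeonhole estimate for Gabidulin codes, and Bound~II is an upper bound for arbitrary codes. The central result, Bound~III \cite[Theorem~4]{WZ}, shows that the Johnson bound has no rank-metric counterpart: for $\half<\tau<d$ and $\tau\le n/2$, some code has
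\[
q^{(n-\tau)(\tau-\half)}
\]
codewords in one ball of radius $\tau$. The proof lifts two maximum rank distance (MRD) codes to constant-dimension codes \cite{SKK}, and combines these by a construction of Gadouleau and Yan \cite{GY}. Heinlein \cite{Hei} takes the same route to codes of bounded rank, and we know of no proof for all parameters that avoids it. Raviv and Wachter-Zeh \cite{RW} later found exponential lists just beyond $\half$ even in Gabidulin codes, but under divisibility conditions on the parameters.

In this paper, we give a direct and self-contained proof of Bound~III. The codewords are
\[
\mat{I&X^T\\ X&XX^T},
\]
where $X$ runs through the matrices of linearized polynomials of small degree. The identity block cancels when two codewords are subtracted, so the difference is block triangular and its rank can be read off. We then show how to close the gap of about a factor two between the exponents of Bounds II and~III. Bound~I is not treated here.

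Section~\ref{sec:prelim} fixes the notation and states the problem. Section~\ref{sec:main} contains the whole proof of Bound~III. Section~\ref{sec:tight}, which is not needed for that proof, determines the maximum list size up to a constant factor. Section~\ref{sec:concl} compares the bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rank-Metric Codes}

Let $q$ be a prime power and let $n\le m$. Subspaces, dimensions and ranks are taken over $\Fq$. A \emph{code} is a set $\mathsf C\subseteq\Fq^{m\times n}$, not necessarily linear. It has \emph{minimum rank distance at least $d$} if $\rk(A-A')\ge d$ for all distinct $A,A'\in\mathsf C$. It is a \emph{constant-rank code} if all its codewords have the same rank. We write $\mathcal B_\tau(R)$ for the set of all $A\in\Fq^{m\times n}$ with $\rk(A-R)\le\tau$.

\subsection{Linearized Polynomials}

For a finite extension $K$ of $\Fq$ and $k\ge1$, let $\Pol_k(K)$ be the set of the $|K|^k$ polynomials
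\[
f(x)=f_0x+f_1x^q+\dots+f_{k-1}x^{q^{k-1}},\qquad f_i\in K.
\]
This set is an $\Fq$-vector space, and each of its members acts $\Fq$-linearly on every extension field of $K$. A nonzero $f\in\Pol_k(K)$ is a nonconstant polynomial of degree at most $q^{k-1}$, so it takes each value at most $q^{k-1}$ times. This is the root count behind Gabidulin codes \cite{Del,Gab,Roth}.

\subsection{Problem Statement}

\begin{problem}[Largest Possible List]
Estimate
\[
\ell^*=\ell^*(m,n,d,\tau)=\max_{\mathsf C,\,R}\,\big|\mathsf C\cap\mathcal B_\tau(R)\big|,
\]
where $R\in\Fq^{m\times n}$ and $\mathsf C\subseteq\Fq^{m\times n}$ ranges over all codes of minimum rank distance at least $d$.
\end{problem}

For $\tau\le\half$, the triangle inequality gives $\ell^*=1$. From now on we assume the hypotheses of \cite[Theorem~4]{WZ}:
\begin{equation}\label{eq:hyp}
\half<\tau<d\le n\le m,\qquad \tau\le n-\tau.
\end{equation}

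\section{A Lower Bound on the List Size}\label{sec:main}

\begin{theorem}[Bound III of Wachter-Zeh]\label{thm:main}
Assume \eqref{eq:hyp}. There is a code $\mathsf C\subseteq\Fq^{m\times n}$ of minimum rank distance at least $d$, all of whose codewords have rank $\tau$, such that
\[
\big|\mathsf C\cap\mathcal B_\tau(0)\big|=|\mathsf C|=q^{(n-\tau)(\tau-\half)}.
\]
\end{theorem}

\begin{proof}
Put $k=\tau-\half$ and $K=\mathbb F_{q^{n-\tau}}$. Since $\tau\le n-\tau$, we can choose a subspace $U\subseteq K$ of dimension $\tau$. For $f\in\Pol_k(K)$, let $X_f\in\Fq^{(n-\tau)\times\tau}$ be the matrix of $f\colon U\to K$ in fixed bases, and set
\begin{equation}\label{eq:gram}
A_f=\mat{I_\tau\\ X_f}\mat{I_\tau& X_f^T}=\mat{I_\tau&X_f^T\\ X_f&X_fX_f^T}.
\end{equation}
This $n\times n$ matrix has rank $\tau$, since it factors through $\Fq^\tau$ and contains $I_\tau$.

Let $f\ne g$. The polynomial $f-g$ has at most $q^{k-1}$ roots, so its matrix $\Delta=X_f-X_g$ has rank $r\ge\tau-(k-1)\ge d/2$. Moreover,
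\[
A_f-A_g=\mat{0&\Delta^T\\ \Delta&*}.
\]
If $S$ is an invertible $r\times r$ submatrix of $\Delta$, then $\left(\begin{smallmatrix}0&S^T\\ S&*\end{smallmatrix}\right)$ is an invertible submatrix of $A_f-A_g$. Hence $\rk(A_f-A_g)\ge2r\ge d$.

Append $m-n$ zero rows to each of the $q^{(n-\tau)k}$ matrices $A_f$ to obtain $\mathsf C$.
\end{proof}

In the smallest case, $\tau=1$ and $n=d=2$, the codewords are the matrices $\left(\begin{smallmatrix}1&a\\ a&a^2\end{smallmatrix}\right)$ with $a\in\Fq$, and the difference of two of them has determinant $-(a-b)^2$.

\begin{remark}[Comparison with the Earlier Proof]
Building codewords as products of two matrices of full rank is the idea of \cite[Proposition~3]{GY}. For even $d$ and $m=n$, the code \eqref{eq:gram} is one of those allowed by the construction in \cite[Theorem~3]{WZ}. The simplification lies in how the distance is controlled.

In \cite{WZ}, rank distances of two MRD codes are turned into subspace distances by the lifting theorem of \cite{SKK}. These are turned back into a rank distance by rank decomposition and Sylvester's inequality, and odd $d$ is handled by a separate pair of codes. All of these steps are replaced above by the zero block of $A_f-A_g$. In particular, the product $X_fX_f^T$ is never examined. No case distinction arises, because for odd $d$ the same code reaches distance $d+1$ with no loss in size.
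\end{remark}

\section{Tight Bounds on the List Size}\label{sec:tight}

In this section we abbreviate
\[
s=n-\tau,\quad j=2\tau-d+1,\quad \kappa_q=\prod_{i\ge1}(1-q^{-i}).
\]
By \eqref{eq:hyp} we have $1\le j\le\tau\le s$, and it is standard that $\kappa_q\ge\kappa_2>1/4$. Theorem~\ref{thm:main} reads $\ell^*\ge q^{s\lceil j/2\rceil}$. We show that the correct exponent is $sj$.

\subsection{Connection between Constant-Rank Codes and Matrices with a Zero Block}

The proof of Theorem~\ref{thm:main} exploited a zero block. The next lemma shows that this works in general: matrices with a zero corner can be moved onto the sphere of radius $\tau$ without changing their distances. Up to signs, the map is Tucker's principal pivot transform, whose rank properties are well studied \cite{Tsa,Bri}.

\begin{lemma}[Pivoting]\label{lem:pivot}
For $B=\left(\begin{smallmatrix}Z&Y\\ X&0\end{smallmatrix}\right)\in\Fq^{n\times n}$ with $Z\in\Fq^{\tau\times\tau}$ invertible, define
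\[
\Phi(B)=\mat{I_\tau\\ X}Z^{-1}\mat{I_\tau&Y}.
\]
Then $\rk\Phi(B)=\tau$, and any two such matrices $B,B'$ satisfy
\[
\rk\big(\Phi(B)-\Phi(B')\big)=\rk(B-B').
\]
\end{lemma}

\begin{proof}
The matrix $\Phi(B)$ factors through $\Fq^\tau$ and contains $Z^{-1}$, so it has rank $\tau$. Let $X',Y',Z'$ be the blocks of $B'$. The matrices
\[
P=\mat{-Z'&0\\ -X'&I_s},\qquad Q=\mat{Z&Y\\ 0&-I_s}
\]
are invertible, and
\begin{align*}
P\,\Phi(B)\,Q&=\mat{-Z'\\ X-X'}Z^{-1}\mat{Z&0},\\
P\,\Phi(B')\,Q&=\mat{-Z'\\ 0}(Z')^{-1}\mat{Z&Y-Y'}.
\end{align*}
The difference of the right-hand sides is
\[
\mat{-Z'&0\\ X-X'&0}-\mat{-Z&Y'-Y\\ 0&0}=B-B'.\qedhere
\]
\end{proof}

Unlike constant rank, a zero block is a linear condition. Linear codes satisfying it are Ferrers diagram codes in the sense of Etzion and Silberstein \cite{ES}. Subfields and invariant subspaces have been used to construct such codes \cite{AG,LCF}, and we use them to give a direct proof for the shape that we need.

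\begin{lemma}[A Linear Code with a Zero Block]\label{lem:zero}
Let $K=\mathbb F_{q^s}$. There is an $\Fq$-linear map
\[
\Pol_j(K)\to\Fq^{n\times n},\qquad f\mapsto B_f=\mat{Z_f&Y_f\\ X_f&0},
\]
with $Z_f\in\Fq^{\tau\times\tau}$, such that $\rk B_f\ge d$ whenever $f\ne0$.
\end{lemma}

\begin{proof}
Let $E=\mathbb F_{q^{2s}}$. Choose subspaces $N\subseteq K\subseteq D\subseteq E$ with $\dim N=s-\tau$ and $\dim D=s+\tau$. Then both $D$ and $E/N$ have dimension $n$. Fix a basis of $D$ whose last $s$ vectors span $K$, and a basis of $E/N$ whose first $\tau$ vectors span $K/N$. Let $B_f$ be the matrix of
\[
D\to E/N,\qquad x\mapsto f(x)+N.
\]
Its lower right $s\times s$ block vanishes because $f(K)\subseteq K$. If $f\ne0$, at most $|N|\,q^{j-1}$ elements of $D$ are mapped into $N$. Therefore
\[
\rk B_f\ge(s+\tau)-(s-\tau)-(j-1)=d.\qedhere
\]
\end{proof}

\subsection{An Upper Bound on the List Size}

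Write $\qbin{n}{j}=\prod_{i=0}^{j-1}(q^n-q^i)/(q^j-q^i)$ for the number of $j$-dimensional subspaces of $\Fq^n$. The following proof is the packing argument of Wang, Xing and Safavi-Naini \cite{WXS}, on which Bound~II \cite[Theorem~2]{WZ} also rests. Our only change is to treat the whole ball at once, which replaces the sum over all radii in Bound~II by its last term.

\begin{theorem}[Upper Bound on the List Size]\label{thm:upper}
Assume \eqref{eq:hyp}. Then
\[
\ell^*\le\qbin{n}{j}\Big/\qbin{\tau}{j}<\kappa_q^{-1}q^{sj}.
\]
\end{theorem}

\begin{proof}
For each $A\in\mathsf C\cap\mathcal B_\tau(R)$, choose a $\tau$-dimensional subspace $V_A\subseteq\Fq^n$ containing the rows of $A-R$. For $A\ne A'$,
\[
d\le\rk(A-A')\le\dim(V_A+V_{A'})=2\tau-\dim(V_A\cap V_{A'}),
\]
so $\dim(V_A\cap V_{A'})<j$. Thus each $V_A$ contains $\qbin{\tau}{j}$ subspaces of dimension $j$, and none of these is shared between two codewords. This gives the first inequality. The quotient equals
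\[
\prod_{i=0}^{j-1}\frac{q^n-q^i}{q^\tau-q^i}<\prod_{i=0}^{j-1}\frac{q^{s}}{1-q^{i-\tau}}<\kappa_q^{-1}q^{sj}.\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}

\begin{theorem}[Lower Bound with Optimal Exponent]\label{thm:lower}
Assume \eqref{eq:hyp}. There is a code in $\Fq^{m\times n}$ of minimum rank distance at least $d$ with more than $\kappa_qq^{sj}$ codewords, all of rank $\tau$. If $q>2$ or $j=1$, there is such a code with $q^{sj}$ codewords.
\end{theorem}

\begin{proof}
Take the $q^{sj}$ matrices $B_f$ of Lemma~\ref{lem:zero}, and add the same matrix $T\in\Fq^{\tau\times\tau}$ to all their upper left blocks. The pairwise distances do not change, so they are at least $d$. For uniformly random $T$, each $Z_f+T$ is invertible with probability $\prod_{i=1}^{\tau}(1-q^{-i})>\kappa_q$. Hence, for some $T$, more than $\kappa_qq^{sj}$ of these blocks are invertible. Apply Lemma~\ref{lem:pivot} to the corresponding matrices and append $m-n$ zero rows. This proves the first claim.

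For the second claim, we find $\theta\notin K$ in an extension field of $K$ such that $f(\theta K)\subseteq\theta K$ for all $f\in\Pol_j(K)$. If $j=1$, any $\theta\notin K$ will do. If $q>2$, the map $x\mapsto x^{q-1}$ on $K^*$ has the nontrivial kernel $\Fq^*$, so it misses some $\gamma\in K^*$. Take $\theta$ with $\theta^{q-1}=\gamma$. Then $\theta\notin K$, and
\[
\theta^{q^i}=\gamma^{(q^i-1)/(q-1)}\,\theta\in\theta K\qquad\text{for all } i\ge0,
\]
as required. (This twist is the one behind the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP}.)

The proof of Lemma~\ref{lem:zero} uses only that $E$ is a $2s$-dimensional subspace of an extension field, contains $K$, and is mapped into itself by every $f$. We may therefore take $E=K\oplus\theta K$. Choose the first $\tau$ basis vectors of $D$ in $\theta K$, and let the last $s$ basis vectors of $E/N$ be the classes of a basis of $\theta K$. Then $Z_f=0$ for every $f$, and with $T=I_\tau$ no matrix is discarded.
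\end{proof}

\begin{corollary}[Largest Possible List]\label{cor:tight}
Under \eqref{eq:hyp}, for every prime power $q$,
\[
\tfrac14\,q^{(n-\tau)(2\tau-d+1)}<\ell^*<4\,q^{(n-\tau)(2\tau-d+1)}.
\]
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:upper} and~\ref{thm:lower} with $\kappa_q>1/4$.
\end{proof}

\section{Interpretation and Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} recovers Bound~III of \cite{WZ} with the same hypotheses and the same list size. Already at $\tau=\half+1$ the list has $q^{n-\tau}\ge q^{n/2}$ elements. Hence no bound in terms of $n$ and $d$ alone can be polynomial beyond the unique decoding radius.

Theorem~\ref{thm:lower} yields a second proof of Bound~III. For $j=1$ the two bounds agree. For $j\ge2$ we have $s\ge2$, so $q^{s\lfloor j/2\rfloor}\ge4$ and $\kappa_qq^{sj}>q^{s\lceil j/2\rceil}$.

By Corollary~\ref{cor:tight}, it is the exponent of Bound~II that is correct. This was known for $d=2\tau$ and for $m\ge(n-\tau)(2\tau-d+1)+\tau+1$ (see \cite[Theorem~2]{GY} and \cite[Lemma~4]{WZ}), and also for $d=\tau+1$ \cite{GY}. To our knowledge, the statement for all $m\ge n$, including square matrices, is new. Since the codes of Theorem~\ref{thm:lower} have constant rank, the same estimates hold for the maximum size of a constant-rank code with these parameters.

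As in \cite[Theorem~4]{WZ}, the codes constructed here are nonlinear. It would be interesting to know for which parameters a linear code can have a list of the size given by Corollary~\ref{cor:tight}.

\end{document}
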